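\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Global quasi-periodic solutions of the Hunter--Saxton hierarchy without spectral hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve the Cauchy problem globally in time for every equation of the Hunter--Saxton (HS) hierarchy. The initial data are only required to make the coefficients of the defining recursion bounded. Nothing is assumed about the spectrum or the Lyapunov exponent. The solutions are unique and isospectral, and grow more slowly than any power of time. Smooth quasi-periodic data of any size with Diophantine frequencies are allowed, and remain quasi-periodic in space. Positive densities give classical solutions. For the HS hierarchy proper, the solutions continue conservatively through wave breaking. Our tools are a zero curvature formulation for canonical systems, exponential dichotomies, and an a priori estimate for the hyperbolic distance between the two Weyl functions.
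\end{abstract}

\section{Introduction}

The subject of this paper is the hierarchy of the Hunter--Saxton (HS) equation
\begin{equation}\label{1.1}
u_{xxt}+uu_{xxx}+2u_xu_{xx}+4\kappa u_x=0,\qquad \kappa\ge0,
\end{equation}
with data that do not decay. For $\kappa=0$ it models director waves in a nematic liquid crystal \cite{HS}, and it is completely integrable \cite{HZ}. For $\kappa>0$ it is called the Dym-type equation \cite{AF} or, on the circle, the $\mu$HS equation \cite{KLM}.

Put $y=\kappa+u_{xx}/2$ and suppose that $y>0$. The spectral problem is $-\psi_{xx}=Ey\psi$, and the hierarchy is generated by
\begin{equation}\label{1.2}
\mathcal LF:=\tfrac12F_{xxx}+E(2yF_x+y_xF)=0 .
\end{equation}
Let $F=\sum_{j\ge0}F_jE^j$ with $F_0=1$ and $D=\sum_{j\ge0}D_jE^{-j}$ with $D_0=y^{-1/2}$ be formal solutions. The equations of the hierarchy are
\begin{equation}\label{1.3}
y_t+vy_x+2v_xy=0,\qquad v=\sum_{j\ge0}\alpha_jF_j+\sum_{j\ge0}\beta_jD_j ,
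\end{equation}
where the sums are finite and the coefficients are real constants. The $F_j$ are nonlocal, and $v=u=-F_1$ gives (\ref{1.1}). The $D_j$ are local and give the Harry Dym flows.

The first equation is well understood on the circle. For $\kappa=0$, nonconstant solutions break \cite{Yin} and have explicit weak continuations \cite{Len,Wun}; see \cite{BC} for weak solutions on the half-line. For $\kappa>0$, positive densities give global solutions \cite{KLM}.

For quasi-periodic data and higher flows, the known constructions start from the spectrum. Finite-gap solutions appear in \cite{AF,HFZ1}. Following Zampogni \cite{Zam}, Hou, Fan and Zhao \cite{HFZ} assume that the spectrum has $n<\infty$ gaps and that the Lyapunov exponent vanishes on it. They assert global isospectral solutions of their $r$-th equation for $r<n$, and give a theta function formula. Johnson and Zampogni \cite{JZ1,JZ2} reach certain reflectionless data with infinitely many gaps for a Sturm--Liouville hierarchy.

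One point in \cite{HFZ} needs correction. There $u$ is bounded and $\inf y>0$, so the stated relation $u_{xx}=2y$ cannot hold. The recursion gives $u_{xx}=2(y-\kappa)$, where $\kappa>0$ is the mean of $y$. We read their theorem in this sense, and treat $\kappa=0$ separately.

For KdV and NLS, spectral hypotheses have recently been removed. Kotani \cite{Kot} constructed the KdV flow from Weyl asymptotics along a curve approaching the spectrum, and Zhang \cite{Zha} verified these asymptotics for bounded smooth potentials. Further global results are in \cite{KKZ,KWXZ,Kla,Wan}. The bounds of \cite{KWXZ} for NLS come from compactness and have no explicit rate. Wang \cite{Wan} bounds the $m$-th derivative of a KdV solution by $C(1+|t|)^{m+2+\varepsilon}$. All these flows are local and are generated at infinite energy. The HS flows are nonlocal and are generated at a finite point of the spectrum. We know of no corresponding theorem for them.

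We prove the following.
\begin{enumerate}
\item If $y_0$ is smooth, bounded with all derivatives, bounded away from zero, and has bounded coefficients $F_j$, then every equation (\ref{1.3}) has a unique global solution in the same class. Its norms are $O(|t|^\gamma)$ for every $\gamma>0$ (Theorem \ref{T71}). This covers the data and the equations of \cite{HFZ}, with no restriction on the order of the flow.
\item Every positive smooth quasi-periodic $y_0$ with Diophantine frequencies is allowed, and the solution keeps these frequencies.
\item For $\kappa=0$, every flow of the HS hierarchy has global conservative solutions for periodic $H^1$ data and for smooth Diophantine quasi-periodic data (Theorem \ref{T72}).
\end{enumerate}
All three follow from one result on canonical systems, Theorem \ref{T62}.

Several ideas are borrowed. The quantity we estimate is a hyperbolic form of Kotani's reflection coefficient on a curve \cite{Kot}. Lemma \ref{L51} adapts Zhang's diagonalization \cite{Zha}. Our regularized flows are analogues of the resolvent flows of Killip and Vi\c{s}an \cite{KV}, whose linear combinations are used in \cite{Wan}. Spectra and frequencies are shown to persist as in \cite{KWXZ}. The new ingredient is the a priori estimate of Lemma \ref{L52} and Proposition \ref{P61}. It replaces the Toeplitz operators and tau functions of \cite{Kot}, and it yields the growth rate.

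Section 2 collects facts on canonical systems. Sections 3 and 4 set up the recursion and the flows. Section 5 studies the Weyl function at a fixed time. Section 6 contains the a priori estimate and the main theorem. In Section 7 we return to the variables $(x,t)$.

\section{Preliminaries}

Let $\sigma=\operatorname{diag}(1,-1)$, and let $\sigma_1$ be the matrix that exchanges the two coordinates. The Lie algebra $su(1,1)$ consists of the matrices
\[
A[p,q]=i\begin{pmatrix}p&\bar q\\-q&-p\end{pmatrix},\qquad p\in\R,\ q\in\C .
\]
A \emph{Hamiltonian} is a bounded Borel function $A=A[p(\xi),q(\xi)]$ on $\R$ with $p\ge|q|$ and $\inf p>0$. Conjugation by a bounded $SU(1,1)$-valued function preserves this class and $\det A=p^2-|q|^2$. A prime denotes $\partial_\xi$. We study the canonical system and its Riccati equation for $\varphi=Y_2/Y_1$,
\begin{equation}\label{2.1}
Y'=zAY,\qquad \varphi'=-iz(q+2p\varphi+\bar q\varphi^2).
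\end{equation}
Solutions satisfy
\begin{equation}\label{2.2}
(Y^*\sigma Y)'=-2\Im z\,\big(p|Y|^2+2\Re(\bar q\,\bar Y_1Y_2)\big).
\end{equation}
Since $\inf p>0$, both ends are in the limit point case \cite[Ch.~3]{Rem}. Thus for nonreal $z$ the Riccati equation has exactly one solution on $\R$ with $|\varphi|\le1$, and it is holomorphic in $z$. We call it the \emph{Weyl function} $\varphi(\xi,z)$. Up to a M\"obius map it is $m_+$ for $\Im z>0$ and $m_-$ for $\Im z<0$.

On the unit disc $\mathbb D$, let $\dist$ be the distance of the metric $|da|/(1-|a|^2)$. Then $|a-b|\le\dist(a,b)$ and $(1-|a|^2)^{-1}\le e^{2\dist(0,a)}$. By the Schwarz--Pick lemma, a holomorphic map from a half-plane to $\mathbb D$ does not increase distances, where the half-plane carries the metric $|dz|/(2|\Im z|)$.

Call $A$ \emph{uniform} if $\sup_\xi|\varphi(\xi,\pm i)|<1$. Then $\sup_\xi|\varphi(\xi,z)|<1$, locally uniformly in $z\notin\R$. With $\varphi^\sharp(z)=\overline{\varphi(\bar z)}$, put
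\begin{equation}\label{2.3}
\Psi=\begin{pmatrix}1&\varphi^\sharp\\ \varphi&1\end{pmatrix},\qquad
M=i\Psi\sigma\Psi^{-1}=\frac{i}{1-\varphi\varphi^\sharp}
\begin{pmatrix}1+\varphi\varphi^\sharp&-2\varphi^\sharp\\2\varphi&-1-\varphi\varphi^\sharp\end{pmatrix}.
\end{equation}
Both columns of $\Psi$ span solutions of (\ref{2.1}), so $M'=z[A,M]$. Also $M(\bar z)=\sigma_1\overline{M(z)}\sigma_1$, and the involution $X\mapsto\sigma_1\bar X\sigma_1$ fixes $su(1,1)$.

\begin{lemma}\label{L21}
If $A$ is uniform and $z\notin\R$, then $(\ref{2.1})$ has an exponential dichotomy on $\R$, whose two lines are spanned by the columns of $\Psi$. Uniformity is an $L^\infty$-open condition, and $A\mapsto M(\cdot,z)$ is locally Lipschitz in $L^\infty$.
\end{lemma}
\textbf{Proof.} If $Y_2/Y_1=\varphi$, then $Y^*\sigma Y$ and the bracket in (\ref{2.2}) are both comparable to $|Y|^2$. So $Y$ decays at a uniform exponential rate in one direction. The other column is treated by replacing $z$ with $\bar z$, and decays in the other direction. The rest is the roughness theorem \cite{Cop}, \cite[\S7.6]{Hen}: a dichotomy on $\R$ survives small $L^\infty$ perturbations, and its projections depend on the perturbation in a Lipschitz way. \quad$\square$

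\begin{lemma}\label{L22}
Let $A(\cdot,t)$ be uniform Hamiltonians. Let $V(\xi,t)$ be traceless, continuous in $t$, and bounded and Lipschitz in $\xi$ locally uniformly in $t$. Suppose that
\begin{equation}\label{2.4}
zA_t=V'-z[A,V],
\end{equation}
and define $G$ by $G_t=VG$, $G|_{t=0}=I$. Then $G$ carries solutions of $(\ref{2.1})$ at time $0$ to solutions at time $t$. For $z\notin\R$, the matrix $\Psi(t)^{-1}G\Psi(0)$ is diagonal, and
\begin{equation}\label{2.5}
\varphi_t=V_{21}+(V_{22}-V_{11})\varphi-V_{12}\varphi^2,\qquad M_t=[V,M].
\end{equation}
\end{lemma}
\textbf{Proof.} For a.e.\ $\xi$, the matrix $X=G'-zA(t)G+zGA(0)$ solves $X_t=VX$ with $X(0)=0$, so it vanishes. Since $G^{\pm1}$ are bounded in $\xi$, they preserve the dichotomy lines. \quad$\square$

\section{The stationary HS hierarchy}

In this section time is fixed. We introduce the recursion and relate it to (\ref{1.2}).

\begin{definition}\label{D31}
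{\rm A Hamiltonian is \emph{admissible} if the Riccati equation has a formal solution $\sum_{k\ge1}c_kz^k$ with bounded coefficients, that is,
\begin{equation}\label{3.1}
c_1'=-iq,\qquad c_{k+1}'=-i\Big(2pc_k+\bar q\sum_{j=1}^{k-1}c_jc_{k-j}\Big).
\end{equation}
It is \emph{regular} if, in addition, $A\in C_b^\infty(\R)$ and $\rho=\sqrt{\det A}$ is bounded away from zero. The \emph{bounds} of $A$ are $\sup p$, $\sup p^{-1}$ and the $\|c_k\|_\infty$. In the regular case they also include $\sup\rho^{-1}$ and the $\|\partial_\xi^kA\|_\infty$.}
\end{definition}

The $c_k$ are unique, by Lemma \ref{L51} below. A regular $A$ has a second formal solution $\sum_{k\ge0}d_kz^{-k}$, with coefficients in $C_b^\infty$ determined by
\begin{equation}\label{3.2}
d_0=-\frac q{p+\rho},\qquad d_k'=-i\Big(2\rho d_{k+1}+\bar q\sum_{j=1}^kd_jd_{k+1-j}\Big).
\end{equation}
Substitution in (\ref{2.3}) gives series $M^0=\sum M_kz^k$ and $M^\infty=\sum N_kz^{-k}$ with coefficients in $su(1,1)$. They satisfy
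\begin{equation}\label{3.3}
M_0=i\sigma,\quad M_{k+1}'=[A,M_k],\qquad N_0=A/\rho,\quad N_k'=[A,N_{k+1}].
\end{equation}
Replacing $q$ by $\bar q$ replaces $A$ by $-\sigma_1A\sigma_1$, and each series $M(z)$ by $-\sigma_1M(-z)\sigma_1$.

A vector $\nu\in\R^d$ is \emph{Diophantine} if $|k\cdot\nu|\ge C^{-1}|k|^{-C}$ for some $C$ and all $k\in\mathbb Z^d\setminus\{0\}$.

\begin{proposition}\label{P32}
Let $A$ be a Hamiltonian for which $q$ has mean zero. Suppose that $A$ is periodic, or that $A(\xi)=\mathcal A(\theta+\nu\xi)$ with $\mathcal A\in C^\infty(\mathbb T^d)$ and $\nu$ Diophantine. Then $A$ is admissible, with bounds independent of $\theta$.
\end{proposition}
\textbf{Proof.} In either class, a function with mean zero has a primitive in the same class. This gives $c_1$ up to a constant. The sum in (\ref{3.1}) does not contain $c_k$, and $p$ has positive mean. So the free constant in $c_k$ can be chosen to give the right side mean zero, and $c_{k+1}$ exists. \quad$\square$\medskip

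To see the HS variables, conjugate by $\Pi=\left(\begin{smallmatrix}1&-i\\1&i\end{smallmatrix}\right)$:
\begin{equation}\label{3.4}
\Pi^{-1}A\Pi=\begin{pmatrix}\Im q&p-\Re q\\-p-\Re q&-\Im q\end{pmatrix},\qquad
\Pi^{-1}M\Pi=\begin{pmatrix}-Q&F\\-H&Q\end{pmatrix}.
\end{equation}
Let $\ell(X)$ be the upper right entry of $\Pi^{-1}X\Pi$. Then $\ell(\sigma_1X\sigma_1)=-\ell(X)$. Where $\ell(A)>0$, put
\[
dx=\ell(A)\,d\xi,\qquad b\,dx=-\Im q\,d\xi,\qquad e\,dx=(p+\Re q)\,d\xi,\qquad \upsilon=e-b^2\ge0 .
\]
The system becomes the generalized string $-\psi_{xx}=(zb_x+z^2\upsilon)\psi$; compare \cite{EK}. The equation for $M$ reads
\begin{equation}\label{3.5}
F_x=2z(Q-bF),\quad Q_x=z(H-eF),\quad H_x=2z(bH-eQ),\quad FH-Q^2=1 .
\end{equation}
Eliminating $Q$ and $H$, we find
\begin{equation}\label{3.6}
2FF_{xx}-F_x^2+4(zb_x+z^2\upsilon)F^2=4z^2 .
\end{equation}
We write $f_k,Q_k,H_k$ for the coefficients of $F,Q,H$ when $M=M^0$. Thus $f_0=1$, $Q_0=0$ and $f_{1,x}=-2b$.

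There are two reductions. The case $\upsilon=0$, $u=-f_1$ is the HS hierarchy with $\kappa=0$. In the case $b=0$, the function $q$ is real and $F$ is even in $z$. With $y=\upsilon$ and $E=z^2$, the derivative of (\ref{3.6}) is then (\ref{1.2}).

Let $\mathcal Y$ be the set of $y\in C_b^\infty(\R)$ with $\inf y>0$ for which (\ref{1.2}) has a formal solution $F=1+F_1E+\cdots$ with bounded coefficients. By induction and interpolation, $F_j\in C_b^\infty$. Moreover $F_{1,xx}=-2(y-\kappa)$, where $\kappa>0$ is the mean of $y$. By (\ref{1.2}), the left sides below do not depend on $x$. Multiplying by constant series, we normalize
\begin{equation}\label{3.7}
2FF_{xx}-F_x^2+4EyF^2=4\kappa E,\qquad 2DD_{xx}-D_x^2+4EyD^2=4E .
\end{equation}
The scaling $(y,E)\mapsto(y/\kappa,\kappa E)$ reduces to $\kappa=1$.

\begin{proposition}\label{P33}
A function $y$ belongs to $\mathcal Y$ with $\kappa=1$ if and only if $A_y=A[\frac{y+1}2,\frac{y-1}2]$ is regular. In that case $F_j=\ell(M_{2j})$ and $D_j=\ell(N_{2j})$.
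\end{proposition}
\textbf{Proof.} If $A_y$ is regular, use (\ref{3.6}). Conversely, given $F$, put $\varpi=(1+F_x/(2iz))/F=1+O(z)$. By (\ref{3.7}), $(iz\varpi)_x+(iz\varpi)^2=-z^2y$. Hence $(1-\varpi)/(1+\varpi)$ is the required formal solution of (\ref{2.1}), and $\ell(M^0)=2/(\varpi+\varpi^\sharp)=F$. Finally, $D$ is determined by (\ref{3.7}) and $D_0$. \quad$\square$\medskip

The finite-gap densities of \cite{HFZ} lie in $\mathcal Y$. For them (\ref{1.2}) has the polynomial solution $\prod_j(1-E/P_j(x))$, with each $P_j$ confined to a compact gap in $(0,\infty)$.

\section{The time-dependent HS hierarchy}

Let $h(z)=\sum a_jz^j$ be a real Laurent polynomial. Whenever $h$ contains positive powers, we take $A$ regular. Put
\begin{equation}\label{4.1}
V=[hM^0]_{\le0}+[hM^\infty]_{\ge1},\qquad W=\sum_{j\le0}a_jM_{-j}-\sum_{j\ge1}a_jN_j ,
\end{equation}
where the brackets select powers of $z$. By (\ref{3.3}), $V'-z[A,V]=z[W,A]$. The zero curvature equation (\ref{2.4}) therefore becomes
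\begin{equation}\label{4.2}
A_t=[W,A].
\end{equation}

\begin{definition}
{\rm A \emph{solution} of (\ref{4.2}) is a family $A=gA_0g^{-1}$ of admissible (respectively regular) Hamiltonians, with $g_t=Wg$ and $g|_{t=0}=I$. Its bounds are required to be locally uniform in $t$, and the $c_k$ (respectively the $c_k$ and $d_k$) to be continuous in $(\xi,t)$.}
\end{definition}

The variable $\xi$ is a Lagrangian label. By (\ref{3.3}),
\begin{equation}\label{4.3}
[W,A]=U',\qquad U=-\sum_{j\le0}a_jM_{1-j}+\sum_{j\ge1}a_jN_{j-1}.
\end{equation}
The position of the particle $\xi$ is
\begin{equation}\label{4.4}
x(\xi,t)=\int_0^\xi\ell(A_0)\,d\xi+\int_0^t\ell(U)\,dt,\qquad\text{so that}\quad x'=\ell(A)\ge0,\quad x_t=\ell(U).
\end{equation}
We show in Section 7 that odd $h$ and real $q$ give (\ref{1.3}), and that $h=z^{-r}$ gives the higher HS flows with $\kappa=0$.

The $r$-th equation of \cite[(4.8)]{HFZ} is $E^2y_t=\mathcal L\widetilde F$, where $\widetilde F$ is a polynomial of degree $r$ in $E$ with constant term $1$. Solving for its coefficients, we obtain in the bounded class
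\[
\widetilde F=1+(F_1-\alpha_0)E+E^2\sum_{j=1}^{r-1}\beta_j[E^{j-1}D]_{\ge0}.
\]
Now $\mathcal L[E^{j-1}D]_{\ge0}=\frac12D_{j-1,xxx}=-(2yD_{j,x}+y_xD_j)$. So that equation is (\ref{1.3}) with $v=\alpha_0-F_1+\sum_{j=1}^{r-1}\beta_jD_j$.

\section{The stationary HS formalism}

In this section we pass from bounds on the recursion to estimates for the Weyl function, and back. Put $\mathcal P=\{0\}$ in the admissible case and $\mathcal P=\{0,\infty\}$ in the regular case. The local parameter at $P\in\mathcal P$ is $w=z$ or $w=1/z$. We write $\Phi(w)$ for $\varphi(\xi,z)$ in this parameter, and $\varphi_N$ for the formal solution at $P$ truncated after $w^N$.

\begin{lemma}\label{L51}
For $N\ge1$ there is a constant $C$, depending only on $N$ and finitely many bounds of $A$, such that
\begin{equation}\label{5.1}
|\Phi(w)-\varphi_N(w)|\le C\,\frac{|w|^{N+1}}{|\Im w|},\qquad |w|\le C^{-1},\ w\notin\R,\ \xi\in\R .
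\end{equation}
In particular, admissible Hamiltonians are uniform.
\end{lemma}
\textbf{Proof.} For small $w$ we have $\sup_\xi|\varphi_N|<1$, and $\varphi_N$ solves the Riccati equation with error $O(|z||w|^N)$. Let $\Psi_N$ be the matrix (\ref{2.3}) built from $\varphi_N$. The substitution $Y=\Psi_NX$ gives
\[
X'=\Big(iz\operatorname{diag}\big(p+\bar q\varphi_N,\,-p-q\varphi_N^\sharp\big)+O(|z||w|^N)\Big)X .
\]
Hence the bounded function $\chi=(\Phi-\varphi_N)/(1-\varphi_N^\sharp\Phi)$ satisfies
\[
\chi'=-iz\tau\chi+O(|z||w|^N),\qquad \tau=2p+\bar q\varphi_N+q\varphi_N^\sharp .
\]
Here $\tau$ is a polynomial in $w$ with bounded \emph{real} coefficients. Its constant term $\tau_0$ is $2p$ if $P=0$ and $2\rho$ if $P=\infty$. Therefore $\Re(-iz\tau)=(\tau_0+O(|w|))\Im z$. Variation of constants, from $+\infty$ or $-\infty$ according to the sign of $\Im z$, gives $|\chi|\le C|z||w|^N/|\Im z|$. Since $|z|/|\Im z|=|w|/|\Im w|$, this is (\ref{5.1}). Uniformity follows by the Schwarz--Pick lemma. \quad$\square$\medskip

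The converse is a statement of function theory. The coefficient $\frac12$ in (\ref{5.5}) will be important.

\begin{lemma}\label{L52}
Let $m\ge0$, let $n\ge m+3$ be even, and let $0<\vartheta\le1$. There are $\delta_0,C>0$, depending only on these numbers, with the following property. Suppose that $0<\delta\le\delta_0$, that $\Phi:\C\setminus\R\to\mathbb D$ is holomorphic, and that
\begin{equation}\label{5.2}
J(\lambda):=\dist\big(\Phi(\lambda+i\lambda^n),\Phi(\lambda-i\lambda^n)\big)\le|\lambda|^{m+2},\qquad 0<|\lambda|\le\delta .
\end{equation}
Then there are $s_0\in\mathbb D$ and $s_1,\dots,s_m\in\C$, with $|s_k|\le C\delta^{-k}$, such that
\begin{align}
\Big|\Phi(w)-\sum_{k=0}^ms_kw^k\Big|&\le C(|w|/\delta)^{m+1}, &&|\Im w|\ge\vartheta|w|,\ 0<|w|\le\delta/2,\label{5.3}\\
\dist(s_0,\Phi(w))&\le C, &&|\Im w|\ge\vartheta|w|,\ 0<|w|\le\delta,\label{5.4}\\
\dist\big(s_0,\Phi(\lambda\pm i\lambda^n)\big)&\le C+\frac12\log\frac{\delta}{\delta-|\lambda|+\delta^n}, &&0<|\lambda|\le\delta .\label{5.5}
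\end{align}
\end{lemma}
\textbf{Proof.} \emph{Step 1.} Remove the cusp $|\Im v|\le(\Re v)^n$ from the square $|\Re v|,|\Im v|<\delta$, and apply Cauchy's formula on the two remaining components. Write
\[
\frac1{v-w}=\sum_{k=0}^m\frac{w^k}{v^{k+1}}+\frac{w^{m+1}}{v^{m+1}(v-w)} .
\]
We must integrate $\Phi$ against the kernels $v^{-k-1}$ and $v^{-m-1}(v-w)^{-1}$. The sides of the square contribute $O(\delta^{-k})$ and $O(\delta^{-m-1})$.

In the cusp, $|v-w|\ge|v|/C$. So each kernel is $O(|v|^{-m-2})$ there, with derivative $O(|v|^{-m-3})$. The two boundary curves have opposite orientations, and we combine the points $v=\lambda+i\lambda^n$ and $\bar v$ before integrating. Since $|\Phi(v)-\Phi(\bar v)|\le J(\lambda)$, the combined integrand is
\[
O\big((|\lambda|^{m+2}+|\lambda|^{n-1})|\lambda|^{-m-2}\big)=O(1).
\]
This proves (\ref{5.3}) and the bounds on $s_k$.

\emph{Step 2.} For every automorphism $\Theta$ of $\mathbb D$, the map $\Theta\Phi$ also satisfies (\ref{5.2}). Step 1 gives $|\Theta\Phi(\pm i\eta)-\Theta(s_0)|\le C_1\eta/\delta$ for $0<\eta\le\delta/2$, with $C_1\ge1$ independent of $\Theta$. Put $\eta_0=\delta/(4C_1)$, and choose $\Theta$ with $\Theta\Phi(i\eta_0)=0$. Then $|\Theta(s_0)|\le\frac14$, and $|\Theta\Phi(\pm i\eta)|\le\frac12$ for $\eta\le\eta_0$. So $s_0\in\mathbb D$, and the Schwarz--Pick lemma gives (\ref{5.4}).

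\emph{Step 3.} Fix $\lambda$, and put $\eta=\lambda^n$ and $L=\min(|\lambda|/n,\delta-|\lambda|)$. We claim that
\begin{equation}\label{5.6}
\dist\big(\Phi(\lambda+i\eta),\Phi(\lambda+i(L+\eta))\big)\le C .
\end{equation}
Let $\theta\le\frac12$ be a small absolute constant. If $\theta L<6\eta$, the claim is the Schwarz--Pick lemma. Otherwise, choose $\Theta$ with $\Theta\Phi(\lambda+i\theta L)=0$. Consider the harmonic function $Z(w)=\Theta\Phi(w)-\Theta\Phi(\bar w)$ on
\[
\Omega=\{\alpha+i\beta:\ |\alpha-\lambda|<L,\ \alpha^n<\beta<L\}.
\]
We have $|Z|\le2$. On the lower boundary, $\alpha^n\le3\eta$ and $|Z|\le4\lambda^2$. The maximum principle gives
\[
|Z(\alpha+i\beta)|\le4\lambda^2+2\Big(\frac{(\alpha-\lambda)^2-\beta^2}{L^2}+\frac{2\beta}L\Big),
\]
because the bracket is harmonic, nonnegative, and at least $1$ on the other three sides.

For $6\eta\le\beta\le L/2$, the disc of radius $\beta/2$ about $\lambda+i\beta$ lies in $\Omega$. Since $\partial_wZ=\partial_w(\Theta\Phi)$, the interior gradient estimate yields $|\partial_w(\Theta\Phi)(\lambda+i\beta)|\le C(\lambda^2/\beta+1/L)$. Integrating in $\beta$,
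\[
|\Theta\Phi(\lambda+6i\eta)|\le C\big(n\lambda^2\log(1/|\lambda|)+\theta\big)\le\tfrac12
\]
if $\theta$ and $\delta_0$ are small. The Schwarz--Pick lemma on the two remaining vertical segments proves (\ref{5.6}).

The same lemma bounds the distance from $\Phi(\lambda+i(L+\eta))$ to $\Phi(i|\lambda|)$ by $C+\frac12\log(|\lambda|/(L+\eta))$. For either value of $L$, we have $|\lambda|/(L+\eta)\le C\delta/(\delta-|\lambda|+\delta^n)$. Together with (\ref{5.4}), this proves (\ref{5.5}) in the upper half-plane. For the lower one, use $\Phi(-w)$. \quad$\square$

\section{The time-dependent HS formalism}

We first replace (\ref{4.2}) by an ordinary differential equation in a Banach space. Fix $h\ne0$. To each of its powers $z^j$ attach $(P,k)=(0,1-j)$ if $j\le0$, and $(P,k)=(\infty,j)$ if $j\ge1$. Let $K$ be the largest such $k$, and put $\vartheta=\sin(\pi/2K)$. For $0<\varepsilon<1$ define
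\begin{equation}\label{6.1}
S_k^P(w)=\frac1{2k}\sum_{\omega^{2k}=-\varepsilon^{2k}}\frac{\omega^{1-k}M(\omega)}{w-\omega}.
\end{equation}
Here $M(\omega)$ is (\ref{2.3}) at the point with local parameter $\omega$ at $P$. Note that $|\Im\omega|\ge\vartheta|\omega|$. Put
\begin{equation}\label{6.2}
V^\varepsilon=\sum_{j\le0}a_jzS^0_{1-j}(z)+\sum_{j\ge1}a_jS^\infty_j(1/z),\qquad W^\varepsilon=V^\varepsilon|_{z=\infty}.
\end{equation}
In the variable $z$ this has the form $V^\varepsilon=\sum_\zeta b_\zeta\,zM(\zeta)/(z-\zeta)$, with nonreal poles $\zeta$ and constants $b_{\bar\zeta}=\bar b_\zeta$. Hence $V^\varepsilon$ vanishes at $z=0$ and lies in $su(1,1)$ for $z\in\R\cup\{\infty\}$. From $M'=z[A,M]$ we get $(V^\varepsilon)'-z[A,V^\varepsilon]=z[W^\varepsilon,A]$.

The \emph{regularized flow} is
\begin{equation}\label{6.3}
A=gA_0g^{-1},\qquad g_t=W^\varepsilon g,\qquad g|_{t=0}=I .
\end{equation}
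By Lemmas \ref{L21} and \ref{L51}, it has a local solution in $C_b(\R,SU(1,1))$ with $A$ uniform. Lemma \ref{L22} applies to it away from the poles. Let $J_P(\xi,t,\lambda)$ be the quantity (\ref{5.2}) for its Weyl function at $P$.

\begin{proposition}\label{P61}
Let $m\ge K$, and let $n\ge2(m+4K+11)$ be even. There is $\delta_*>0$, depending only on $m,n,h$ and finitely many bounds of $A_0$, with the following property. For $T\ge1$, put
\[
\delta=\delta_*T^{-2/n},\qquad \delta(t)=\delta\Big(1-\frac t{2T}\Big).
\]
If $\varepsilon\le\delta/4$, then the solution of $(\ref{6.3})$ exists on $[0,T]$, and
\begin{equation}\label{6.4}
J_P(\xi,t,\lambda)\le|\lambda|^{m+2}\qquad\text{for all }\xi\in\R,\ P\in\mathcal P,\ 0<|\lambda|\le\delta(t).
\end{equation}
\end{proposition}
\textbf{Proof.} Unless stated otherwise, constants are independent of $\xi,\varepsilon,T$ and $\delta_*$.

\emph{Step 1: consequences of $(\ref{6.4})$.} Assume (\ref{6.4}) at a time $t$, and apply Lemma \ref{L52} with $\delta(t)\in[\delta/2,\delta]$. At $P=0$ we have $s_0=0$, because $G=I$ at $z=0$. If $\infty\in\mathcal P$, the hyperbolic distance from $i\delta(t)$ to $i/\delta(t)$ is $\log(1/\delta(t))$. So (\ref{5.4}) gives, at every $P\in\mathcal P$,
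\begin{equation}\label{6.5}
e^{2\dist(0,s_0)}\le C\delta^{-2}.
\end{equation}
Thus $s_0$ and all the $\Phi(\omega)$ lie in a disc of radius $1-\delta^2/C$. On the corresponding bidisc, the derivatives of order $l$ of (\ref{2.3}) with respect to $(\varphi,\varphi^\sharp)$ are $O(\delta^{-2-2l})$. By Taylor's formula and (\ref{5.3}), for $k\le K$,
\begin{equation}\label{6.6}
M(\omega)=\sum_{l=0}^kM_l^P\omega^l+O(B\varepsilon^{k+1}),\qquad |M_l^P|\le CB,\qquad B=\delta^{-3K-5}.
\end{equation}
The $M^P_l$ are obtained by substituting $\sum s_lw^l$ in (\ref{2.3}). Partial fractions in (\ref{6.1}) now give
\begin{equation}\label{6.7}
S^P_k(w)=\frac{w^k}{w^{2k}+\varepsilon^{2k}}\sum_{l=0}^kM^P_lw^l-M^P_k+\sum_\omega\frac{O(B\varepsilon^2)}{w-\omega},
\end{equation}
where the numerators in the last sum do not depend on $w$. It follows that
\begin{equation}\label{6.8}
W^\varepsilon=\sum_{j\le0}a_jM^0_{-j}-\sum_{j\ge1}a_jM^\infty_j+O(B\varepsilon).
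\end{equation}
In the sector $|\Im w|\le\vartheta|w|/2$ we have $|w-\omega|\ge(|w|+\varepsilon)/C$. Hence $|V^\varepsilon|\le CB(|z|^K+|z|^{-K})$ in that sector. By Cauchy's estimate, in the local parameter at either point,
\begin{equation}\label{6.9}
|V^\varepsilon(\lambda\pm i\lambda^n)-V^\varepsilon(\lambda)|\le CB|\lambda|^{n-K-1},\qquad 0<|\lambda|\le\delta .
\end{equation}

\emph{Step 2: evolution of $J_P$.} The two points $\Phi(\lambda\pm i\lambda^n)$ move according to (\ref{2.5}). The matrix $V^\varepsilon(\lambda)\in su(1,1)$ generates isometries of $\mathbb D$, which do not change their distance. Therefore
\begin{equation}\label{6.10}
|\partial_tJ_P|\le C\sum_\pm\frac{|V^\varepsilon(\lambda\pm i\lambda^n)-V^\varepsilon(\lambda)|}{1-|\Phi(\lambda\pm i\lambda^n)|^2}.
\end{equation}
Assume (\ref{6.4}) on $[0,t]$, and let $|\lambda|\le\delta(t)$. For $t'\le t$ we have $\delta(t')-|\lambda|\ge\delta(t-t')/(2T)$. By (\ref{5.5}), (\ref{6.5}) and (\ref{6.9}),
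\begin{align*}
J_P(\xi,t,\lambda)-J_P(\xi,0,\lambda)
&\le CB\delta^{-2}|\lambda|^{n-K-1}\int_0^t\frac{\delta\,dt'}{\delta(t-t')/(2T)+\delta^n}\\
&\le CTB\delta^{-2}|\lambda|^{n-K-1}\log(1/\delta).
\end{align*}
Lemma \ref{L51} with $N=2n$ gives $J_P(\xi,0,\lambda)\le C|\lambda|^n$. Using $\log(1/\delta)\le1/\delta$, we obtain
\begin{equation}\label{6.11}
\frac{J_P(\xi,t,\lambda)}{|\lambda|^{m+2}}\le CT\delta^{\,n-m-4K-11}\le CT\delta^{n/2}=C\delta_*^{n/2}\le\frac12
\end{equation}
for small $\delta_*$. In particular (\ref{6.11}) holds at $t=0$.

\emph{Step 3: continuation.} Fix $\varepsilon$ and a compact interval of existence. On it, $V^\varepsilon$ and $G$ are holomorphic and bounded near each $P$, uniformly in $(\xi,t)$, and $G(P)\in SU(1,1)$. So for small $|\lambda|$ the points $\Phi(\lambda\pm i\lambda^n)$ stay in a compact subset of $\mathbb D$. For the remaining $|\lambda|\le\delta$ the same is true because $A$ is uniform. Then (\ref{6.10}) gives $|\partial_tJ_P|\le C'|\lambda|^n$, where $C'$ may depend on $\varepsilon$ and the interval.

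Hence $J_P/|\lambda|^{m+2}$ is Lipschitz in $t$, uniformly in $\xi$ and $\lambda$. Since $\delta(t)$ decreases, the improvement (\ref{6.11}) propagates (\ref{6.4}) to all $t\le T$ at which the solution exists.

Finally, $|W^\varepsilon|\le CB$ by (\ref{6.8}), so $g$ has a uniform limit at any endpoint $t_*\le T$. By (\ref{5.4}) and the Schwarz--Pick lemma, $|\varphi(\xi,t,\pm i)|\le1-\delta/C$. This bound passes to the limit, since a limit of Weyl functions solves the limiting Riccati equation. The limiting Hamiltonian is therefore uniform, and the solution continues. \quad$\square$\medskip

We can now prove the main result.

\begin{theorem}\label{T62}
Let $A_0$ be regular and $h$ a real Laurent polynomial, or let $A_0$ be admissible and $h$ a real polynomial in $1/z$. Then $(\ref{4.2})$ has a unique solution for $t\in\R$ with initial value $A_0$. It has the following properties.
\begin{enumerate}
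\item[(i)] For all $k$ and $\gamma>0$,
\[
\|c_k(\cdot,t)\|_\infty\le C(1+|t|)^\gamma .
\]
In the regular case, $\|\partial_\xi^kA(\cdot,t)\|_\infty$ obeys the same bound. The constant depends only on $k,\gamma,h$ and finitely many bounds of $A_0$.
\item[(ii)] The time-one maps satisfy $\mathcal K_h\mathcal K_{\tilde h}=\mathcal K_{h+\tilde h}$. In particular, all the flows commute.
\item[(iii)] If initial data converge a.e.\ with uniform bounds, then $g$ and the $c_k$ (and the $d_k$) converge locally uniformly in $(\xi,t)$.
\item[(iv)] For $z\ne0$, the existence of an exponential dichotomy for $(\ref{2.1})$ and the Lyapunov exponents do not depend on $t$.
\item[(v)] If the initial Weyl function at $\xi=0$ extends holomorphically to $|z|<\delta_1$, then $|c_k(\xi,t)|\le\delta_1^{-k}$ for all $\xi$ and $t$.
\end{enumerate}
\end{theorem}
\textbf{Proof.} Replacing $h$ by $-h$, we need only consider $t\ge0$.

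\emph{Existence and (i).} Fix $T\ge1$, and let $g^\varepsilon,\varphi^\varepsilon$ belong to the regularized flow. By (\ref{6.8}), the $g^\varepsilon$ are bounded on $\R\times[0,T]$, uniformly in small $\varepsilon$. By (\ref{2.1}), (\ref{2.5}) and (\ref{6.7}), the $\varphi^\varepsilon$ are equi-Lipschitz in $(\xi,t)$ when $z$ ranges over a compact subset of $\C\setminus\R$ and $\varepsilon$ is small. They are also holomorphic in $z$ and bounded by $1$. Along a sequence $\varepsilon\to0$ they converge locally uniformly to a function $\varphi$.

For every pair $(m,n)$ in Proposition \ref{P61}, the expansion (\ref{5.3}) holds for all small $\varepsilon$, with constants independent of $\varepsilon$. Write
\[
s^\varepsilon_k=w^{-k}\Big(\Phi^\varepsilon(w)-\sum_{l<k}s_l^\varepsilon w^l\Big)+O(|w|),\qquad w\in i\R .
\]
By induction on $k$, the $s_k^\varepsilon$ are continuous in $(\xi,t)$ and converge locally uniformly. So $\varphi$ has expansions of all orders along the imaginary axis. Call their coefficients $c_k$ at $0$ and $d_k$ at $\infty$. For $k\le m$ they satisfy
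\begin{equation}\label{6.12}
|c_k|,\,|d_k|\le C\delta^{-k},\qquad (1-|d_0|^2)^{-1}\le C\delta^{-2},\qquad \delta=\delta_*T^{-2/n}.
\end{equation}

By (\ref{6.8}), $W^\varepsilon$ converges locally uniformly to the matrix $W$ formed from these coefficients. Hence $g^\varepsilon\to g$ with $g_t=Wg$, and $\varphi$ solves the Riccati equation of $A=gA_0g^{-1}$. Inserting the expansions in the integrated Riccati equation gives (\ref{3.1}), and also (\ref{3.2}) in the regular case. Thus $A$ is admissible.

In the regular case, $\rho$ does not depend on $t$, and $A/\rho$ is (\ref{2.3}) evaluated at $(d_0,\bar d_0)$. By (\ref{3.2}) and induction, $A$ is smooth in $\xi$. Each $\partial_\xi^kA$ is a fixed polynomial in the $d_l$, the $\bar d_l$, $(1-|d_0|^2)^{-1}$ and the derivatives of $\rho$. So $A$ is a regular solution on $[0,T]$. Since $n$ can be arbitrarily large, (\ref{6.12}) gives (i).

\emph{Uniqueness and (ii).} Take any solution, fix $\xi$ and $t$, and let $G$ be given by Lemma \ref{L22} with $V$ from (\ref{4.1}). It is holomorphic in $\C\setminus\{0\}$, has determinant $1$, and has order at most $K$ at $0$ and $\infty$.

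By Lemma \ref{L51}, on every nonreal ray we have $V=hM+O(z)$ as $z\to0$. In the regular case we also have $V=hM+O(1)$ as $z\to\infty$. Since $M\Psi=i\Psi\sigma$,
\begin{equation}\label{6.13}
G\Psi(0)=\Psi(t)\exp\big(ith(z)\sigma+\Delta\big),
\end{equation}
where $\Delta$ is diagonal. It is $O(z)$ at $0$ and, in the regular case, $O(1)$ at $\infty$.

Let $G_1,G_2$ come from two solutions with the same initial value. The exponentials in (\ref{6.13}) cancel in $R=G_1G_2^{-1}$. So on every nonreal ray $R\to I$ at $0$, and $R$ is bounded at $\infty$. (In the admissible case, $G_1$ and $G_2$ are holomorphic at $\infty$.) Apply the Phragm\'en--Lindel\"of principle in sectors with nonreal edges and opening less than $\pi/K$. Both singularities are removable, and $R\equiv I$.

The two Weyl functions therefore coincide. So do $q=ic_1'$ and $p=(\det A_0+|q|^2)^{1/2}$. This proves uniqueness, and shows that the solutions for different $T$ fit together. The same argument, with $G_1$ the product of the matrices of two successive flows, proves (ii).

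\emph{Proof of (iii).} The $c_k$ of the data are equi-Lipschitz, so the limiting datum lies in the same class. By (i) and Lemma \ref{L51}, the Weyl functions of the solutions have expansions with uniform constants on $[0,T]$. The compactness argument above applies to them. Every limit is a solution, and uniqueness identifies it.

\emph{Proof of (iv) and (v).} For $z\neq0$, the matrices $G^{\pm1}$ are bounded in $\xi$, which gives (iv). The function $\varphi(\xi,t,\cdot)$ is the image of $\varphi(0,0,\cdot)$ under the M\"obius map of a unimodular matrix holomorphic in $\C\setminus\{0\}$. Under the hypothesis of (v) it is thus meromorphic in $0<|z|<\delta_1$ and bounded by $1$. It extends to the disc, and Cauchy's estimate applies. \quad$\square$

\section{Quasi-periodic solutions of the HS hierarchy}

We begin with positive densities, the setting of \cite{HFZ}.

\begin{theorem}\label{T71}
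For every $y_0\in\mathcal Y$, every equation $(\ref{1.3})$ has a global classical solution with $y(\cdot,0)=y_0$ and $y(\cdot,t)\in\mathcal Y$. For all $j,k$ and $\gamma>0$,
\[
\|1/y(\cdot,t)\|_\infty+\|\partial_x^ky(\cdot,t)\|_\infty+\|F_j(\cdot,t)\|_\infty\le C(1+|t|)^\gamma .
\]
It is unique among classical solutions for which these norms are locally bounded in $t$ and the $F_j$ are continuous. The dichotomy spectrum and the Lyapunov exponents of $-\psi_{xx}=Ey\psi$ do not depend on $t$.

If $y_0(x)=Y_0(\nu x)$ with $0<Y_0\in C^\infty(\mathbb T^d)$ and $\nu$ Diophantine, then $y_0\in\mathcal Y$, and $y(x,t)=Y(\nu x,t)$ with $Y$ continuous on $\mathbb T^d\times\R$.
\end{theorem}
\textbf{Proof.} We may take $\kappa=1$ and, after a translation, $\alpha_0=0$. Apply Theorem \ref{T62} to $A_0=A_{y_0}$ and
\[
h=-\sum_{j\ge1}\alpha_jz^{1-2j}+\sum_{j\ge0}\beta_jz^{2j+1}.
\]
Since $h$ is odd, the symmetry noted after (\ref{3.3}) shows that $-\sigma_1A\sigma_1$ is also a solution. By uniqueness, $q$ remains real.

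In (\ref{4.4}) we then have $y_0/(2p)\le x'=p-q\le2p$. So $x(\cdot,t)$ is a diffeomorphism, and $x-\xi$ is bounded for each $t$. Define $y$ by
\[
y(x(\xi,t),t)\,x'(\xi,t)^2=y_0(\xi).
\]
Because $\det A=y_0$, this says that $A\,d\xi=A_y\,dx$. The formal solutions of (\ref{2.1}) are unchanged by the change of variable. Hence $y(\cdot,t)\in\mathcal Y$, and $x_t=\ell(U)=v$ by Proposition \ref{P33}. Differentiating the definition of $y$ in $t$ gives (\ref{1.3}). The bounds and the spectral invariance follow from Theorem \ref{T62}(i) and (iv).

Conversely, let $y$ be a solution in the stated class. By (\ref{1.2}), $y_t$ is the $x$-derivative of a bounded function, so $\kappa$ is conserved. Solve $x_t=v$ with $x(\xi,0)=\xi$, and put $A=x'A_y$. Then $yx'^2=y_0$. By (\ref{3.5}) with $b=0$, the series $Q$ is odd in $z$ and $H_x=-yF_x$. Therefore
\[
\Pi^{-1}A_t\Pi=\begin{pmatrix}0&v'\\yv'&0\end{pmatrix}=\Pi^{-1}U'\Pi .
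\]
So $A$ is a regular solution of (\ref{4.2}), and uniqueness follows from Theorem \ref{T62}.

Finally, the data $Y_0(\theta+\nu x)$ lie in $\mathcal Y$ with uniform bounds, by Propositions \ref{P32} and \ref{P33}. Let $Y(\theta,t)$ be the value of the corresponding solution at $x=0$. It is continuous by Theorem \ref{T62}(iii). Uniqueness and translation invariance give $y(x,t)=Y(\nu x,t)$. \quad$\square$\medskip

In particular, the hypotheses of \cite{HFZ} on the spectrum and the Lyapunov exponent persist whenever they hold initially, but neither is needed.

We turn to $\kappa=0$, and allow a second component $\upsilon_0\ge0$. We consider two classes of data:
\begin{enumerate}
\item[(a)] $u_0\in H^1_{\rm loc}$ and $\upsilon_0\in L^1_{\rm loc}$ are periodic with a common period;
\item[(b)] $u_0$ and $\upsilon_0$ are smooth functions on $\mathbb T^d$ evaluated at $\nu x$, with $\nu$ Diophantine.
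\end{enumerate}
Put $b_0=u_{0,x}/2$ and $e_0=b_0^2+\upsilon_0$. We exclude the trivial case $e_0=0$, and scale so that $e_0$ has mean $1$. Define
\[
A_0\,d\xi=A\Big[\frac{e_0+1}2,\frac{e_0-1}2-ib_0\Big]dx ,
\]
with $d\xi=\frac12(e_0+1)\,dx$ in case (a) and $\xi=x$ in case (b). Proposition \ref{P32} shows that $A_0$ is admissible.

\begin{theorem}\label{T72}
For these data and every $r\ge0$, the solution of $(\ref{4.2})$ with $h=z^{-r}$ defines continuous functions $f_k(x,t)$ on $\R^2$, locally $H^1$ in $x$, and measures $\mu(t)$. With $u=-f_1$ and $b=u_x/2$, they have the following properties.
\begin{enumerate}
\item[(i)] $u(\cdot,0)-u_0$ is constant, $\mu(0)=e_0\,dx$, and $\mu(t)\ge b^2dx$.
\item[(ii)] The equations for $F_x$ and $Q_x$ in $(\ref{3.5})$ hold in distributions, with $H=(1+Q^2)/F$ and with $\mu$ in place of $e$. Moreover,
\begin{equation}\label{7.1}
u_t+\partial_xf_{r+2}=0,\qquad \mu_t+\partial_x^2Q_{r+2}=0 .
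\end{equation}
\item[(iii)] $u(\cdot,t)$ has the period, or the frequencies, of the data. Also $\|f_k(\cdot,t)\|_\infty\le C(1+|t|)^\gamma$ for every $\gamma>0$.
\item[(iv)] If $\upsilon_0=0$, then $\mu(t)-b^2dx$ is singular for every $t$. If $\inf\upsilon_0>0$ in case (b), then the solution is classical for all time.
\end{enumerate}
\end{theorem}
\textbf{Proof.} The map $x(\cdot,t)$ in (\ref{4.4}) is Lipschitz, nondecreasing and onto, and $x_t=-f_{r+1}$. Let $\mu(t)$ be the image of $(p+\Re q)\,d\xi$ under it. We have
\[
(\Im q)^2+\det A=x'(p+\Re q).
\]
So $\Im q=0$ where $x'=0$. The relation $bx'=-\Im q$ defines $b$ for a.e.\ $x$, and $b^2dx\le\mu$. In the variable $\xi$,
\[
F'=2z(Qx'+F\Im q),\qquad Q'=z\big(Hx'-F(p+\Re q)\big).
\]
Thus each $f_k$ is constant on the fibers of $x$ and descends to a continuous function of $(x,t)$. A change of variables gives (i), the $H^1$ regularity and the two equations of (\ref{3.5}).

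The coefficient of $z$ in $M_t=[V,M]$ is $\partial_tM_1=[M_0,M_{r+1}]$. Hence $\partial_tf_1=2Q_{r+1}$ at fixed $\xi$. Since $f_1'=2\Im q$,
\[
x'\,\partial_tf_1-x_tf_1'=2(Q_{r+1}x'+f_{r+1}\Im q)=f_{r+2}' .
\]
Multiply by a test function $\phi(x(\xi,t),t)$ and integrate by parts. All functions involved are Lipschitz, and we obtain $\iint(f_1\phi_t-f_{r+2}\phi_x)\,dx\,dt=0$. This is the first equation of (\ref{7.1}).

Next, (\ref{4.3}) gives $(p+\Re q)_t=-H_{r+1}'$. For a test function $\phi(x)$ it follows that
\[
\frac d{dt}\int\phi\,d\mu=\int\phi_x\,(H_{r+1}\,dx-f_{r+1}\,d\mu)=-\int\phi_{xx}Q_{r+2}\,dx ,
\]
which is the second equation.

Part (iii) follows from Theorem \ref{T62}(i), (iii) and translation invariance, as in Theorem \ref{T71}. If $\upsilon_0=0$, then $\det A=0$ for all $t$. In that case $\mu-b^2dx$ is carried by the image of $\{x'=0\}$, which is a null set. If $\inf\upsilon_0>0$ in case (b), then $A_0$ is regular and $x'\ge\rho^2/(2p)>0$. \quad$\square$\medskip

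Where the solution is smooth and $\upsilon=0$, equation (\ref{3.6}) turns (\ref{7.1}) into
\[
u_{xxt}=2u_{xx}f_{r+1,x}+u_{xxx}f_{r+1}.
\]
Up to normalization, this is the $r$-th HS equation of \cite{HFZ1}. For $r=0$ it is (\ref{1.1}) with $\kappa=0$. Then $W=i\sigma$ and $q(t)=e^{-2it}q(0)$, which recovers the explicit solutions of \cite{Len,Wun}. In that case $x'=p-\Re q$ vanishes at some time on every characteristic, so weak solutions cannot be avoided.

\section{Conclusions}

The HS hierarchy, together with its Harry Dym flows in the regular case, defines global commuting isospectral flows on the whole class of data with bounded recursion coefficients. Finite-gap data form a small part of this class, which also contains all smooth Diophantine quasi-periodic data. The proof rests on one fact: the hyperbolic distance between the two Weyl functions is almost conserved along a curve tangent to the spectrum.

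Three limits should be noted. General data have no spectral curve of finite genus, and we give no analogue of the theta function formula of \cite{HFZ}. We prove quasi-periodicity in space only. For $\kappa=0$, uniqueness is proved for the Lagrangian equation (\ref{4.2}), and not among all distributional solutions of (\ref{7.1}).

{\small
\begin{thebibliography}{99}
\bibitem{HS} J.K. Hunter, R. Saxton, Dynamics of director fields, SIAM J. Appl. Math. 51 (1991) 1498--1521.
\bibitem{HZ} J.K. Hunter, Y.X. Zheng, On a completely integrable nonlinear hyperbolic variational equation, Physica D 79 (1994) 361--386.
\bibitem{AF} M.S. Alber, Y.N. Fedorov, Algebraic geometrical solutions for certain evolution equations and Hamiltonian flows on nonlinear subvarieties of generalized Jacobians, Inverse Problems 17 (2001) 1017--1042.
\bibitem{KLM} B. Khesin, J. Lenells, G. Misio{\l}ek, Generalized Hunter--Saxton equation and the geometry of the group of circle diffeomorphisms, Math. Ann. 342 (2008) 617--656.
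\bibitem{Yin} Z. Yin, On the structure of solutions to the periodic Hunter--Saxton equation, SIAM J. Math. Anal. 36 (2004) 272--283.
\bibitem{Len} J. Lenells, Weak geodesic flow and global solutions of the Hunter--Saxton equation, Discrete Contin. Dyn. Syst. 18 (2007) 643--656.
\bibitem{Wun} M. Wunsch, Weak geodesic flow on a semidirect product and global solutions to the periodic Hunter--Saxton system, Nonlinear Anal. 74 (2011) 4951--4960.
\bibitem{BC} A. Bressan, A. Constantin, Global solutions of the Hunter--Saxton equation, SIAM J. Math. Anal. 37 (2005) 996--1026.
\bibitem{HFZ1} Y. Hou, E. Fan, P. Zhao, The algebro-geometric solutions for Hunter--Saxton hierarchy, arXiv:1207.0574.
\bibitem{Zam} L. Zampogni, On algebro-geometric solutions of the Camassa--Holm hierarchy, Adv. Nonlinear Stud. 7 (2007) 345--380.
\bibitem{HFZ} Y. Hou, E. Fan, P. Zhao, An alternative approach to the quasi-periodic solutions of the Hunter--Saxton hierarchy, arXiv preprint, January 2013.
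\bibitem{JZ1} R. Johnson, L. Zampogni, The Sturm--Liouville hierarchy of evolution equations II, Adv. Nonlinear Stud. 12 (2012) 501--532.
\bibitem{JZ2} R. Johnson, L. Zampogni, The Sturm--Liouville hierarchy of evolution equations and limits of algebro-geometric initial data, SIGMA 10 (2014) 020.
\bibitem{Kot} S. Kotani, Construction of KdV flow: a unified approach, arXiv:2107.05428.
\bibitem{Zha} S. Zhang, Asymptotics of Titchmarsh--Weyl functions near the real axis and an application to the KdV hierarchy, arXiv:2608.06034.
\bibitem{KKZ} X. Kong, S. Kotani, S. Zhang, Global flows for the KdV hierarchy with initial conditions having no restriction on Schr\"odinger spectra, arXiv:2611.29422.
\bibitem{KWXZ} S. Kotani, Y. Wang, J. Xu, S. Zhang, Global flows for the cubic nonlinear Schr\"odinger equation without decay assumptions, arXiv:2609.23324.
\bibitem{Kla} F. Klaus, Global well-posedness of defocusing cubic NLS in $M^{\infty,1}(\R)$, arXiv:2609.29147.
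\bibitem{Wan} Yubo Wang, Global well-posedness of the Korteweg--de Vries equation with smooth non-decaying initial data, arXiv:2612.41665.
\bibitem{KV} R. Killip, M. Vi\c{s}an, KdV is well-posed in $H^{-1}$, Ann. of Math. 190 (2019) 249--305.
\bibitem{Rem} C. Remling, Spectral Theory of Canonical Systems, De Gruyter, Berlin, 2018.
\bibitem{Cop} W.A. Coppel, Dichotomies in Stability Theory, Lecture Notes in Math. 629, Springer, 1978.
\bibitem{Hen} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{EK} J. Eckhardt, A. Kostenko, The inverse spectral problem for indefinite strings, Invent. Math. 204 (2016) 939--977.
\end{thebibliography}
}
\end{document}
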